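\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
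\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title[Flops between smooth minimal models]{Flops between smooth minimal
models: the optimal Picard number and unavoidable singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every dimension $n\ge4$, we construct two smooth minimal models of general
type and Picard number three that are joined by two elementary flops, but by no
chain of flops through compact complex manifolds, even if the flops need be
neither elementary nor projective. The dimension, the Picard number and the
number of flops are optimal. Fujino and Sato had obtained fourfolds of Picard
number nine, joined by four flops, for which smooth projective elementary
chains are excluded. We then show that the intermediate singularities cannot
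be bounded. For every $r$, there are birational smooth minimal $n$-folds of
Picard number four such that every chain of projective flops between them
meets a cyclic quotient singularity of order $r$.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Kawamata \cite{Kaw08}, any two birational minimal models are
joined by a finite chain of flops. If both models are smooth, can the chain be
made of smooth varieties? For threefolds, every chain has this property
\cite[Theorem~2.4]{Kol89}. Fujino and Sato recently gave a negative answer for
fourfolds \cite[Theorem~1.3]{FS}. Their two fourfolds are of general type and
have Picard number nine. They are joined by four elementary flops, but by no
chain of elementary flops through smooth projective varieties.

Their theorem raises three questions. How small can the Picard number and the
number of flops be? Does the obstruction survive when the flops need be
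neither elementary nor projective? If singular models cannot be avoided, does
some finite list of singularities suffice in each dimension?

Our main theorem answers the first two. In its statement, a \emph{smooth
flop} is a flop between compact complex manifolds over any normal compact
complex space. There is no condition on projectivity or on relative Picard
numbers (Definition~\ref{def:flop}).

\begin{theorem}\label{thm:main}
For all integers $n\ge4$ and $\rho\ge3$, there are nonisomorphic smooth
projective $n$-folds $M_T$ and $M_V$ with the following properties.
\begin{enumerate}
\item Both have nef and big canonical divisor and Picard number $\rho$.
\item They are joined by two elementary flops
$M_T\dashrightarrow M_S\dashrightarrow M_V$.
\item The variety $M_T$ admits no smooth flop at all.
\end{enumerate}
Hence no chain of smooth flops leads from $M_T$ to a manifold isomorphic to
$M_V$.
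\end{theorem}

Clearly one flop cannot replace the two in (ii). The ranges of $n$ and $\rho$
are also optimal, and only a numerically trivial canonical class allows a
smaller Picard number.

\begin{proposition}\label{prop:small}
\leavevmode
\begin{enumerate}
\item Let $M$ and $M'$ be birational smooth minimal models. Assume that
$\dim M\le3$, or that $\rho(M)=1$, or that $\rho(M)=2$ and $K_M\not\equiv0$.
Then $M$ and $M'$ are joined by a possibly empty chain of smooth elementary
flops.
\item There are nonisomorphic smooth Calabi--Yau fivefolds of Picard number
two that are joined by two elementary flops, but by no chain of smooth
projective flops.
\end{enumerate}
\end{proposition}

The answer to the third question is negative, even when the Picard number is
fixed along with the dimension.

\begin{theorem}\label{thm:unbounded}
Let $n\ge4$ and $r,k\ge2$. There are mutually birational smooth projective
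$n$-folds $M^1,\dots,M^k$, with nef and big canonical divisors and Picard
number four, that have the following property. For $i\ne j$, every chain of
projective flops, elementary or not, from $M^i$ to a variety isomorphic to
$M^j$ contains a variety with a singular point of analytic type
$\frac1r(1,1,-1,-1)\times\C^{n-4}$.
\end{theorem}

This singularity has embedding dimension $n+2r+2$. Thus smooth minimal models
do not become connected when we allow all singularities up to a given
embedding dimension.

The two theorems rest on different mechanisms. In Theorem~\ref{thm:main}, the
curves that a smooth flop would have to contract are lines in the singular
fibers of a conic bundle. Monodromy exchanges the two lines of such a fiber.
Therefore any holomorphic map that contracts one line contracts the whole
conic bundle, which is a divisor. In Theorem~\ref{thm:unbounded}, we start
with a local model having many divisor classes, and we globalize it so that
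only a chosen plane of classes survives. The chambers in this plane are
linearly ordered, so no chamber can be bypassed.

\subsection*{Historical background}
The flop with weights $(1,1,1,-1,-2)$, which creates a point of type
$\frac12(1,1,1,1)$, is well known; see \cite[Example-Claim~14-2-8]{Matsuki}
and \cite[Example~5.1]{Kaw02}. Matsushita \cite{Matsushita} showed that every
isolated Gorenstein terminal cyclic quotient singularity of dimension four
arises on flops of a smooth fourfold. Theorem~\ref{thm:unbounded} concerns
singularities that no choice of chain can avoid.

The use of two such flops through a single singular point comes from
\cite[Example~25]{Fuj04} and \cite{FS}. So does the idea of blocking the
competing smooth route by additional contracted curves \cite[Section~4]{FS}.
To reach higher dimensions we use the Godeaux--Serre construction
\cite{Serre}. Removing divisor classes by a perturbation of high order and a
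Lefschetz theorem is an idea from the work on Srinivas's question about class
groups \cite{PS,PvS,BN}. The version needed here also uses linkage \cite{PSz}
and Mather's method for finite determinacy \cite{Mather}.

\subsection*{Conventions}
The ground field is $\C$. A minimal model is a projective $\Q$-factorial
terminal variety with nef canonical divisor. We refer to \cite{KM} for
birational geometry and to \cite{Thaddeus} for variation of GIT quotients.
Divisor classes on varieties that are isomorphic in codimension one are
identified.

\subsection*{Scope and verification}
No proof uses a computer or the results of \cite{FS}. We do not know whether
the Picard number in Theorem~\ref{thm:unbounded} can always be lowered to
three, or whether Proposition~\ref{prop:small}~(ii) holds for fourfolds.

\subsection*{Organization}
Section~\ref{sec:cut} explains how to turn crepant resolutions into minimal
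models with a controlled Picard number. Sections~\ref{sec:models}
and~\ref{sec:rigid} prove Theorem~\ref{thm:main}, and Section~\ref{sec:small}
proves Proposition~\ref{prop:small}. Sections~\ref{sec:chain}
to~\ref{sec:unbounded} prove Theorem~\ref{thm:unbounded}; of the earlier
material they use only Section~\ref{sec:cut}.

\section{Complete intersections and their Picard numbers}\label{sec:cut}

\subsection{Flops}

\begin{definition}\label{def:flop}
Let $X$ and $X^+$ be normal compact complex spaces with $\Q$-Cartier canonical
classes. A \emph{flop} is a bimeromorphic map $X\dashrightarrow X^+$ that is
not an isomorphism and is induced by small bimeromorphic morphisms
$X\to B\leftarrow X^+$. Here $B$ is a normal compact complex space, and the
canonical classes have degree zero on all contracted curves. The flop is
\begin{enumerate}
\item \emph{smooth} if $X$ and $X^+$ are smooth;
\item \emph{projective} if $X,B,X^+$ are projective and $X,X^+$ are
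$\Q$-factorial;
\item \emph{elementary} if it is projective and $\rho(X/B)=\rho(X^+/B)=1$.
\end{enumerate}
\end{definition}

\subsection{General complete intersections}
We use the following theorem of Ravindra and Srinivas \cite[Theorem~1]{RS}.
\emph{If $\cW$ is a normal projective variety of dimension at least four, and
$W$ is a general member of an ample basepoint-free linear system, then
$\Cl(\cW)\to\Cl(W)$ is an isomorphism.}

\begin{lemma}\label{lem:lefschetz}
Let $Y$ be a smooth locally closed subvariety of a projective space, with
$\dim Y\ge4$. If $X$ is a general hyperplane section, then
$\Pic(Y)\to\Pic(X)$ is surjective.
\end{lemma}
\begin{proof}
Let $\bar Y$ be the normalization of the closure of $Y$, with hyperplane
section $\bar X$. The surjection $\Cl(\bar Y)\simeq\Cl(\bar X)\to\Pic(X)$
factors through $\Pic(Y)$.
\end{proof}

Let $\cW$ be a normal projective variety of dimension greater than $n\ge4$.
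Let $W\subset\cW$ be a general $n$-dimensional complete intersection of
hypersurfaces of large degree. Consider a morphism $\cY\to\cW$ from an
irreducible variety, fixed before $W$ is chosen, whose image has codimension
$c$. Bertini's theorems \cite{Jou} give the following facts about the inverse
image $Y$ of $W$.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $Y$ is empty if $c>n$. It is nonempty and of the expected dimension if
$c\le n$, and it is irreducible if $c<n$.
\item If $\cY$ is reduced, normal, smooth, or has only quotient singularities,
then the same holds for $Y$.
\item Suppose that, along a given smooth locally closed subvariety, $\cY$ is
analytically a product $O\times\C^j$, where $(O,0)$ is a germ and the
subvariety is $\{0\}\times\C^j$. The equations of $W$ are transversal on this
subvariety, so they can replace some of the coordinates of $\C^j$. Hence $Y$
is locally $O\times\C^{j'}$ there, compatibly with the projection to $O$.
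\end{enumerate}

We call a projective crepant resolution \emph{admissible} if its target is
normal with Cartier canonical divisor, it has exactly one exceptional prime
divisor, and the image of this divisor has codimension two.

\begin{lemma}\label{lem:cut}
Let $\cW^\circ\subset\cW$ be an open subset whose complement has codimension
greater than $n$. Let $\cX\to\cW^\circ$ be admissible, and let $X$ be the
inverse image of $W$. Then $W\subset\cW^\circ$, the divisor $K_W$ is ample,
$X\to W$ is admissible, and $\Pic(\cX)\simeq\Pic(X)$.
\end{lemma}
\begin{proof}
Some twist of $\omega_{\cW}$ is globally generated, so adjunction makes $K_W$
ample when the degrees are large. The inclusion and admissibility follow from
(B1), (B2) and adjunction. The exceptional divisor of $\cX$ restricts to that
of $X$. Thus restriction maps the exact sequence
$0\to\Z\to\Pic(\cX)\to\Cl(\cW)\to0$ to the corresponding sequence for $X$. It
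is bijective on the first term, and on the last term by \cite{RS}.
\end{proof}

We apply this lemma in two ways.

\subsection{From cones to fourfolds}\label{subsec:cone}
Let $U$ be the spectrum of a positively graded normal domain, with vertex $o$.
Assume either that $\dim U=4$ and $U^\circ=U$, or that $\dim U=5$ and
$U^\circ=U\setminus\{o\}$. With $\deg z_i=1$, put
\[
\cW=\Proj\C[U][z_0,\dots,z_4],\qquad
\cW^\circ=\bigl(U^\circ\times(\A^5\setminus0)\bigr)/\Gm .
\]
Then $\cW^\circ$ is a locally trivial $U^\circ$-bundle over $\PP^4$, and its
complement has codimension five. An equivariant projective morphism
$Z\to U^\circ$ gives $\cX=(Z\times(\A^5\setminus0))/\Gm$ over $\cW^\circ$.
Taking $n=4$, we obtain a morphism $X\to W$ to a projective fourfold.
Lemma~\ref{lem:cut} applies if $Z\to U^\circ$ is admissible.

\subsection{From fourfolds to $n$-folds}\label{subsec:power}
Let $X\to W$ be an admissible resolution of a projective fourfold, with
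$\Pic(X)$ finitely generated. Fix $n\ge4$, $l\ge0$ and a prime $p>n$. The
cyclic group $C_p$ permutes the factors of $W^p$, and it acts freely outside
the diagonal. Put $\cW=(W^p/C_p)\times(\PP^1)^l$, and let $\cW^\circ$ be the
complement of the locus given by the diagonal. That locus has codimension
$4p-4>n$. Let $W_n\subset\cW^\circ$ be a general complete intersection of
dimension $n$, as above.

For a projective birational morphism $X'\to W$, let $\widetilde M'$ be the
inverse image of $W_n$ in $(X')^p\times(\PP^1)^l$. We call the free quotient
$M'=\widetilde M'/C_p$ the \emph{$n$-fold associated with $X'$}. Each fiber of
$M'\to W_n$ is a product of $p$ fibers of $X'\to W$. By (B1), we may assume
that finitely many prescribed fibers of $X'\to W$ occur as fibers of
$M'\to W_n$. A $\Q$-Cartier class $L$ on $X'$ gives a class on $M'$, again
denoted by $L$, whose pullback to $\widetilde M'$ is
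$\sum_i\mathrm{pr}_i^*L$. Relative ampleness and nefness are preserved.

Let $M$ be associated with $X$ itself. The fibers of $X\to W$ have dimension
at most two, so the inverse image of the diagonal has codimension at least two
in $X^p$. Also $\Pic(X^p)=\Pic(X)^p$, since $\Pic^0(X)=0$. Taking invariants
and applying Lemma~\ref{lem:cut}, we find that $M$ is a smooth minimal model
of general type, with canonical model $W_n$, and that
\begin{equation}\label{eq:pic}
\Pic(M)_\Q=\Pic(X)_\Q\oplus\Q^l,\qquad \rho(M)=\rho(X)+l .
\end{equation}
The summand $\Q^l$ is pulled back from $W_n$.

\section{The three models and the two flops}\label{sec:models}

\subsection{A hypersurface with a torus action}
Let $G=\Gm^2$ act on $\A^8$, and grade the coordinate ring, as follows:
\[
\begin{array}{c|ccccccc}
&e&s_1,s_2&x&y&w&t&\zeta\\\hline
\text{weight}&(1,-1)&(1,0)&(0,1)&(-2,1)&(-3,1)&(-1,0)&(0,0)\\
\text{degree}&1&1&1&2&1&1&3
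\end{array}
\]
We write $s=(s_1,s_2)$. The polynomial
\begin{equation}\label{eq:q}
q=t^3x^2+\zeta xw+(s_1^3+s_2^3)w^2+s_1y^2
\end{equation}
has degree five. Its weight is $(-3,2)$, which is the sum of the weights of
the eight variables. Put $R=\C[\A^8]/(q)$. The elements $x$ and $w$ are prime
in $R$. Solving for $\zeta$ shows that $R[1/xw]$ is a localization of a
polynomial ring. By Nagata's criterion, $R$ is factorial.

Let $U=\Spec R^G$, a five-dimensional cone with vertex $o$, and put
$U^\circ=U\setminus\{o\}$. Consider the three open chambers
\[
T=\langle(1,0),(0,1)\rangle,\quad S=\langle(0,1),(-2,1)\rangle,\quad
V=\langle(-2,1),(-3,1)\rangle .
\]
A point is semistable for a character $\chi$ exactly when $\chi$ lies in the
cone spanned by the weights of its nonzero coordinates. Therefore the
semistable loci, which are also the stable loci, are
\begin{align*}
T:&\quad\{s\ne0,\ (x,y,w)\ne0\}\cup\{ex\ne0\},\\
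S:&\quad\{s\ne0,\ (y,w)\ne0\}\cup\{x\ne0,\ (y,w,t)\ne0\},\\
V:&\quad\{w\ne0,\ (s,x,y)\ne0\}\cup\{t\ne0,\ (x,y)\ne0\}\cup\{ey\ne0\}.
\end{align*}
For $\lambda=T,S,V$, let $\Omega_\lambda\subset\Spec R$ be the part of this
locus over $U^\circ$, and put $Z_\lambda=\Omega_\lambda/G$. A character $\chi$
defines a $\Q$-Cartier class $L_\chi$ on $Z_\lambda$. The morphism
$Z_\lambda\to U^\circ$ is projective, and $L_\chi$ is relatively ample for
$\chi\in\lambda$.

The unstable loci lie in coordinate subspaces of codimension three. The fiber
over $o$ lies in $\{\zeta=s=0\}\cup\{\zeta=t=0\}$. Hence the complement of
$\Omega_\lambda$ in $\Spec R$ has codimension at least two. In particular, the
$Z_\lambda$ are isomorphic in codimension one.

\begin{lemma}\label{lem:smooth}
The varieties $Z_T$ and $Z_V$ are smooth, with trivial canonical bundle. The
variety $Z_S$ has only quotient singularities.
\end{lemma}
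\begin{proof}
The vanishing of the partial derivatives of $q$ gives
\[
y=xw=tx=\zeta x=s_1w=s_2w=\zeta w=0 .
\]
So at a singular point of $\Spec R$, either $x=y=w=0$, or only $e,s,x$ can be
nonzero, or only $w,t,e$ can be nonzero. Points of the first kind are unstable
in all three chambers. In the other two cases the weights lie in an open
half-plane, so the point lies over $o$. Thus every $\Omega_\lambda$ is smooth.

In the conditions for $T$ and $V$, each pair of coordinates that is required
to be nonzero has weights forming a basis of $\Z^2$, except for the pair
$(x,w)$ in $V$. If $xw\ne0$ and the stabilizer is nontrivial, then
$e=s=y=t=0$. Now $q=0$ gives $\zeta=0$, so the point lies over $o$. Hence $G$
acts freely on $\Omega_T$ and $\Omega_V$. Finally, the Poincar\'e residue form
of $q$ is $G$-invariant, so it trivializes the canonical bundles of the
quotients.
\end{proof}

\subsection{The fibers of $Z_T\to U^\circ$}
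Let $\ell\subset U^\circ$ be the punctured $\zeta$-axis; it has codimension
four. The divisor $E=\{e=0\}\subset Z_T$ is the conic bundle $q=0$, with fiber
coordinates $(x:y:w)$, over
\[
\Sigma=\{(s,t,\zeta)\mid s\ne0,\ (t,\zeta)\ne0\}/\Gm .
\]
The functions $(s_1t,s_2t,\zeta)$ identify $\Sigma$ with the blow-up along
$\ell$ of a closed subvariety $\A^3\setminus0$ of $U^\circ$.

\begin{lemma}\label{lem:fibers}
The morphism $Z_T\to U^\circ$ is admissible, with exceptional divisor $E$.
Moreover:
\begin{enumerate}
\item A fiber over a point outside $\ell$ is a point or a conic of
$E\to\Sigma$.
\item A fiber over a point of $\ell$ is a union $P\cup F$. Here
$P\simeq\PP^2$, the class $L_{(0,1)}$ is trivial on $P$, and $F$ is a smooth
toric surface. Every invariant curve on $F$ is linearly equivalent to an
effective sum of curves in $P$ and components of conics of $E\to\Sigma$.
\item The conics of rank two are parametrized by a disjoint union of two
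irreducible surfaces $\Delta_1,\Delta_2\subset\Sigma$, whose images in $U$
have codimension three. The double cover of $\Delta_j$ that parametrizes the
lines in these conics is irreducible for $j=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a point of $\Omega_T$ with $e\ne0$ and $(y,w,t)\ne0$. The weights of
its nonzero coordinates positively span $\R^2$, so it is stable for the
trivial character. Therefore $Z_T\to U^\circ$ is an isomorphism outside
$E\cup\{y=w=t=0\}$. The second set has codimension two and lies over $\ell$.
Together with Lemma~\ref{lem:smooth}, this gives admissibility and (i).

Fix $\zeta\ne0$. The fiber consists of the plane $P=\{y=w=t=0\}$, on which
$x\ne0$ and $(s_1:s_2:e)$ are coordinates, and the surface $F=\{e=t=0\}$. In
terms of $x'=\zeta x+(s_1^3+s_2^3)w$, the surface $F$ is the conic bundle
\[
x'w+s_1y^2=0
\]
over $\PP^1$. It is smooth and toric. Its invariant curves are the conic
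$\{s_2=0\}$, the lines $C=\{s_1=w=0\}$ and $C'=\{s_1=x'=0\}$, and the sections
$\Gamma=\{y=w=0\}\subset P$ and $\Gamma'=\{y=x'=0\}$. The rational function
$y/(s_1w)$ gives $\Gamma'\sim\Gamma+2C+C'$. This proves (ii).

Put $\delta=\zeta^2-4t^3(s_1^3+s_2^3)$. The rank is two exactly on
$\Delta_1=\{s_1=0\ne\delta\}$ and $\Delta_2=\{\delta=0\ne s_1\}$. On
$\Delta_1$, set $s_2=1$. The lines are separated by a square root of
$\zeta^2-4t^3$, which is not a square in $\C(t,\zeta)$. On $\Delta_2$, set
$s_1=1$. The lines are separated by a square root of $-t$, which is not a
square in the function field $\C(t,s_2)\bigl(\sqrt{t(1+s_2^3)}\bigr)$. This
proves (iii).
\end{proof}

\subsection{The two walls}\label{subsec:walls}
Let $\Gm$ act on $\C^5$, with coordinates $(a,b)=(a_1,a_2,a_3,b_1,b_2)$, by the
weights $(1,1,1,-1,-2)$. Put
\[
Q=\C^5\git\Gm,\qquad Q^+=\{a\ne0\}/\Gm,\qquad Q^-=\{b\ne0\}/\Gm .
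\]
Both maps $Q^\pm\to Q$ are small, and they are isomorphisms away from the
vertex. The variety $Q^+$ is smooth, while $Q^-$ has a point of type
$\frac12(1,1,1,1)$.

Let $Z_x$ and $Z_y$ be the GIT quotients, over $U^\circ$, for the weights of
$x$ and $y$. We have projective morphisms
\begin{equation}\label{eq:walls}
Z_T\longrightarrow Z_x\longleftarrow Z_S\longrightarrow Z_y\longleftarrow Z_V .
\end{equation}
On the first wall, the strictly semistable closed orbits are those on which
only $x$ and $\zeta$ are nonzero. They form a copy of $\ell$ in $Z_x$, outside
which the first two morphisms are isomorphisms. Set $x=1$. Along these orbits
$\partial q/\partial w=\zeta\ne0$, so we can eliminate $w$. The stabilizer of
$x$ acts on $(s_1,s_2,e,t,y)$ with weights $(1,1,1,-1,-2)$. By Luna's slice
theorem, $Z_T\to Z_x\leftarrow Z_S$ is analytically the product of
$Q^+\to Q\leftarrow Q^-$ with a disc along $\ell$.

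On the second wall, set $y=1$ and eliminate $s_1$. The stabilizer of $y$ acts
on $(w,t,e,s_2,x)$ with weights $(1,1,1,-1,-2)$. Hence
$Z_V\to Z_y\leftarrow Z_S$ has the same local description.

\subsection{The projective models}\label{subsec:projective}
Apply Section~\ref{subsec:cone} to \eqref{eq:walls}. This gives fourfolds
$X_\lambda\to W$. The variety $\cX_T$ is the free quotient, by $G\times\Gm$,
of an open subset of $\Spec R[z_0,\dots,z_4]$ whose complement has codimension
at least two. This ring is factorial and its units are constant. Thus
$\Pic(X_T)=\Pic(\cX_T)=\Z^3$. It is generated by $L_{(1,0)}$, $L_{(0,1)}$ and
a class pulled back from $W$.

Now apply Section~\ref{subsec:power} with $l=\rho-3$. We obtain morphisms of
normal projective $n$-folds over $W_n$,
\[
M_T\overset{\varphi}{\longrightarrow}M_x\longleftarrow M_S\longrightarrow
M_y\longleftarrow M_V .
\]
By (B2), $M_T$ and $M_V$ are smooth, and $M_S$ has quotient singularities, so
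it is $\Q$-factorial. By (B3), near each point of $M_x$ the first half of this
diagram is analytically the product of $\C^{n-4j}$ with
\begin{equation}\label{eq:local}
(Q^+)^j\longrightarrow Q^j\longleftarrow(Q^-)^j
\end{equation}
for some $j\ge0$. The value $j=1$ occurs by (B1). The same holds over $M_y$.
Thus the four morphisms are small and nontrivial, $M_S$ is singular, and all
canonical divisors are pulled back from the ample divisor $K_{W_n}$.

By \eqref{eq:pic}, the Picard numbers of $M_T$ and $M_V$ equal $\rho$.
Moreover, $N^1(M_\lambda/W_n)$ is spanned by $L_{(1,0)}$ and $L_{(0,1)}$ for
$\lambda=T,S,V$. The class of each wall is pulled back from $M_x$ or $M_y$, so
the four morphisms have relative Picard number one. This proves
Theorem~\ref{thm:main} (i) and (ii).

\begin{lemma}\label{lem:noniso}
The varieties $M_T$ and $M_V$ are not isomorphic.
\end{lemma}
\begin{proof}
On both varieties, the morphism to the canonical model has a unique
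exceptional divisor. Its general fiber is a conic $\gamma$ with
$L_{(1,0)}\cdot\gamma=0$ and $L_{(0,1)}\cdot\gamma=2$. So $\gamma^\perp$ is
spanned by $L_{(1,0)}$ in the relative N\'eron--Severi space. On $M_T$, this
class is relatively nef because $(1,0)\in\overline T$, and it is nonzero on
$P$.

On $Z_V$, a fiber over $\ell$ contains the plane $\{s=x=0\}$, with coordinates
$(w:t:e)$, and the plane $\{t=e=0\}$, with coordinates $(s_1:s_2:y)$. The
class $L_{(1,0)}$ restricts to $\cO(-1)$ on the first and to $\cO(1)$ on the
second. These planes occur in $M_V$. Hence $\gamma^\perp$ contains a nonzero
relatively nef class on $M_T$, but not on $M_V$.
\end{proof}

\section{Excluding all smooth flops}\label{sec:rigid}

The base of a flop need not be projective, so numerical equivalence does not
tell us which curves are contracted together. We use deformations instead.

\begin{lemma}\label{lem:rigidity}
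Let $g$ be a holomorphic map from a projective variety $Y$ to a complex space.
Consider an algebraic family of effective one-cycles on $Y$ over a connected
base. If $g$ maps one member to a finite set, then it maps every member to a
finite set.
\end{lemma}
\begin{proof}
The condition is open in the Euclidean topology, because a finite set has a
Stein neighborhood, and a compact curve mapping into it has finite image. It
is closed, because the supports vary continuously and have a bounded number
of components.
\end{proof}

\begin{proposition}\label{prop:factor}
Let $g:M_T\to B$ be a small bimeromorphic morphism to a normal complex space.
Assume that $K_{M_T}$ has degree zero on the contracted curves. Then
$\varphi:M_T\to M_x$ factors through $g$.
\end{proposition}
\begin{proof}
Let $\tilde g$ be the composite of $g$ with the covering
$\widetilde M_T\to M_T$. For $1\le i\le p$, the inverse image $E_i$ of $E$
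under the $i$th projection is a divisor on $\widetilde M_T$. It is a conic
bundle, obtained from $E\to\Sigma$ by base change. We apply (B1) in both
Sections~\ref{subsec:cone} and~\ref{subsec:power}, with $c=2$ and with $c=3$.
It shows that the base of this conic bundle is irreducible, and that the two
families of lines in Lemma~\ref{lem:fibers}~(iii) remain irreducible.

Suppose that $\tilde g$ contracts a component of a conic of $E_i$. If the
conic is a pair of lines, then both lines belong to one irreducible family, so
both are contracted by Lemma~\ref{lem:rigidity}. In all cases a whole conic is
contracted. By the same lemma, every conic of $E_i$ is contracted. This is
impossible, as $g$ is small.

Let $D$ be an irreducible curve contracted by $\tilde g$. Since $K_{W_n}$ is
ample, $D$ lies in a product of fibers of $X_T\to W$, and hence in a product
$\Pi$ of irreducible components of such fibers. By Lemma~\ref{lem:fibers},
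each factor of $\Pi$ is a point, a component of a conic, $P$, or $F$. So $\Pi$
is toric, and the torus action degenerates $D$ to an invariant effective
cycle. Each component of this cycle is an invariant curve in one factor times
a point in the others.

By Lemma~\ref{lem:fibers}~(ii), we can deform the cycle further until each
component either lies in a plane $P$ or is a component of a conic of some
$E_i$. All of them are contracted by $\tilde g$, so the second kind does not
occur. Therefore $L_{(0,1)}\cdot D=0$. The class $L_{(0,1)}$ is pulled back
from a relatively ample class on $M_x$, so the image of $D$ is contracted by
$\varphi$.

The fibers of $g$ are connected and projective. Thus $\varphi$ is constant on
them, and it factors through $g$ because $g_*\cO_{M_T}=\cO_B$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $O$ be an analytic open subset of $Q^j\times\C^m$, and let $h:O'\to O$ be
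a proper small bimeromorphic morphism from a complex manifold. Then $O'$ is
isomorphic over $O$ to the inverse image of $O$ in $(Q^+)^j\times\C^m$.
\end{lemma}
\begin{proof}
Put $\mathbf A=(\C^5)^j\times\C^m$, with coordinates $(a^{(i)},b^{(i)})$ on the
$i$th factor. Let $O_0$ be the smooth locus of $O$. Since $h$ is small, it
identifies $O_0$ with an open subset of $O'$ whose complement has codimension
at least two. Over $O_0$, the quotient map from $\mathbf A$ is the principal
$\Gm^j$-bundle associated with the divisors $\{a_1^{(i)}=0\}$. Their strict
transforms on $O'$ are Cartier, so it extends to a principal bundle
$\widehat O\to O'$.

By Hartogs' theorem, the inclusion into $\mathbf A$ extends to an equivariant
map $\iota:\widehat O\to\mathbf A$. Its Jacobian determinant has no zero in
codimension one, and hence no zero at all. So $\iota$ is a local isomorphism
that is injective on a dense open set. It is therefore an open embedding, and
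the torus acts freely on its image.

Suppose that the image contains a point with, say, $a^{(1)}=0$. By openness,
we may assume that $a^{(i)}\ne0$ and $b^{(i)}\ne0$ for $i>1$. The free orbits
in $\C^5$ over the vertex of $Q$ form the space
\[
\{a\ne0,\ b=0\}/\Gm\ \sqcup\ \{a=0,\ b_1\ne0\}/\Gm=\PP^2\sqcup\A^1 .
\]
So a fiber of $h$ is a compact open subset of $\PP^2\sqcup\A^1$ that meets
$\A^1$. This is absurd. Thus $a^{(i)}\ne0$ on the image for all $i$, and
$\iota$ descends to an open embedding of $O'$ into the inverse image of $O$ in
$(Q^+)^j\times\C^m$. This embedding is proper and has dense image, so it is an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{subsec:projective}, only (iii) remains. Suppose that
$M_T\to B\leftarrow M^+$ is a smooth flop. By Proposition~\ref{prop:factor},
$B$ maps to $M_x$, and $M^+\to M_x$ is a small resolution. By \eqref{eq:local}
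and Lemma~\ref{lem:unique}, the map $M_T\dashrightarrow M^+$ is an isomorphism
over a neighborhood of every point of $M_x$. This contradicts the definition
of a flop.
\end{proof}

\section{Picard number at most two}\label{sec:small}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
(i) By \cite{Kaw08}, there is a chain of elementary flops from $M$ to $M'$.
Take a shortest one. In dimension at most three it is smooth by \cite{Kol89}.
If $\rho(M)=1$, it is empty. If $\rho(M)=2$ and $K_M\not\equiv0$, then each
model in the chain has at most one $K$-trivial ray, and hence at most one
elementary flop. So the chain has length at most one.

(ii) Let $G$ act on variables $a_1,\dots,a_4$, $x$, $y_1,y_2$, $w_1,w_2,w_3$,
where the four groups have weights $(1,0)$, $(0,1)$, $(-2,1)$ and $(-3,1)$.
Take three general polynomials of weight $(-3,2)$. They are combinations of
monomials of the shapes $xw$, $ay^2$, $a^2yw$ and $a^3w^2$. Let $Y_\lambda$ be
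the quotient of their common zero locus for the chamber $\lambda=T,S,V$. It is
projective, and the three stable loci are
\[
\{a\ne0,\ (x,y,w)\ne0\},\quad\{(a,x)\ne0,\ (y,w)\ne0\},\quad
\{(a,x,y)\ne0,\ w\ne0\}.
\]

The base locus is $\{y=w=0\}\cup\{a=w=0\}\cup\{a=x=0\}$. At stable points of
the first two sets, $x\ne0$ and the derivative in $w$ is invertible. At stable
points of the third, $y\ne0$ and the derivative in $a$ is a general $3\times4$
matrix of binary quadratic forms in $y$, so it has rank three. By Bertini's
theorem, the zero locus is smooth at all stable points. Nontrivial stabilizers
occur there only if $a=y=0$ or $a=w=0$, and the equations exclude the first
case. Hence $Y_T$ and $Y_V$ are smooth, and $Y_S$ has a curve of singularities
of transversal type $\frac12(1,1,1,1)$.

The fivefold $Y_T$ is cut out by three relative quadrics in a $\PP^5$-bundle
over $\PP^3$, and the sum of their classes is anticanonical. So
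$K_{Y_T}\sim0$. In the Koszul complex, the two middle terms have no
cohomology. This gives $h^0(\cO)=1$ and $h^i(\cO)=0$ for $0<i<5$.

The three models share the open set $\{a\ne0,\ w\ne0\}$. By the description of
the base locus, its complement has dimension at most three in each of them.
The monomials embed the corresponding open set of the ambient space. By
Lemma~\ref{lem:lefschetz}, the Picard number is therefore two. The three
models are distinct, and the outer walls give fibrations $Y_T\to\PP^3$ and
$Y_V\to\PP^2$. Thus the nef cones are $\overline T,\overline S,\overline V$,
and the two inner walls are elementary flops. The only projective flop of
$Y_T$ leads to the singular variety $Y_S$. Finally, every nef class on $Y_V$
is big or pulled back from $\PP^2$, so $Y_V\not\simeq Y_T$.
\end{proof}

\section{Local models with large quotient singularities}\label{sec:chain}

From now on we fix $r,k\ge2$ and discard the notation of
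Section~\ref{sec:models}. Let $\sigma_0,\dots,\sigma_{N+1}$ be the sequence
that consists of $0,1$, then $k-1$ copies of the block $2,\dots,r,r-1,\dots,1$,
and then $0,-1,0$. Consecutive terms differ by $\pm1$.

Let $\Gm$ act on $s_1,s_2,t_1,t_2,u,v$ with weights $1,1,-1,-1,0,0$. For
$0\le i\le N$, choose a nonzero linear form $f_i$ of weight
$\sigma_{i+1}-\sigma_i$. We require that $f_0,\dots,f_{N-1}$ be pairwise
nonproportional and that $f_N=f_0$. Put
\[
\bar Y=\{uv=f_0f_1\cdots f_N\}\subset\A^6,\qquad U=\bar Y\git\Gm .
\]
The grading $\deg s_i=\deg t_i=2$, $\deg u=\deg v=N+1$ makes $U$ a normal
four-dimensional cone with vertex $o$. Everything in this section is
equivariant for this grading.

\begin{proposition}\label{prop:chain}
There are projective birational morphisms $Z_\tau\to U$, for integers
$\tau\ge0$, with the following properties.
\begin{enumerate}
\item The $Z_\tau$ have only quotient singularities. They are isomorphic in
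codimension one and isomorphic over $U\setminus\{o\}$. The morphism $Z_0\to U$
is admissible, with exceptional divisor $E$. There is a $\Q$-divisor class $L$
such that $L-\tau E$ is ample on $Z_\tau$ for all $\tau$.
\item There are integers
$0=\tau_1<\tau_1'<\tau_2<\dots<\tau'_{k-1}<\tau_k$ such that each $Z_{\tau_j}$
is smooth and each $Z_{\tau_j'}$ has a point of type $\frac1r(1,1,-1,-1)$.
\item Over $U\setminus\{o\}$, the exceptional locus of $Z_0\to U$ is smooth.
It is the disjoint union of $E$ and a nonempty union of $\PP^1$-bundles over
smooth curves. Its ideal is generated by the ideal of its image, and its
conormal bundle is ample on the fibers.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y\to\bar Y$ be the pullback of the simultaneous resolution of the $A_N$
singularity. It is covered by the smooth charts
$Y_i=\{u_iv_i=f_i\}\subset\A^4\times\A^2$ for $0\le i\le N$, where
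\[
u_i=\frac{u}{f_0\cdots f_{i-1}},\qquad v_i=\frac{v}{f_{i+1}\cdots f_N},
\qquad v_iu_{i+1}=1 .
\]
The invariant form $ds_1\,ds_2\,dt_1\,dt_2\,du/u$ trivializes $K_Y$. The ideal
$(u,v,f_0)\cO_Y$ is generated by $u$ on $Y_0$, by $v$ on $Y_N$, and by $f_0$
on the other charts. It defines a smooth prime divisor $E$. Fibers of positive
dimension occur only where $u=v=0$ and two of the $f_i$ vanish. So $E$ is the
only exceptional divisor.

The function $\xi_i=v_0\cdots v_{i-1}$ has weight
$h_i=\sigma_1+\dots+\sigma_i$. The map $(\xi_0:\dots:\xi_N)$ embeds $Y$ in
$\bar Y\times\PP^N$, and $\cO_Y(1)$ is generated by $\xi_i$ on $Y_i$. The line
bundle $\cO_Y(1)(-\tau E)$ is ample. Its generator on $Y_i$ has weight
\[
h_i(\tau)=h_i\quad(i=0,N),\qquad h_i(\tau)=h_i+\tau\quad(0<i<N).
\]
Put $c=h_N+\frac12$. Let $Z_\tau$ be the GIT quotient for this line bundle at
level $c$. That is, for even $m$ we take the sections of weight $mc$ of its
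$m$th power. Since $c\notin\Z$, semistable points are stable. So $Z_\tau$ has
only quotient singularities.

The points with $s\ne0$ and $t\ne0$ are stable for every $\tau$, and their
complement has codimension two. Where $(u,v)\ne0$, the divisor $E$ is absent,
so stability does not depend on $\tau$. These two open sets cover the inverse
image of $U\setminus\{o\}$. We take for $L$ the GIT polarization of $Z_0$.
This proves (i), once we know that $Z_0$ is smooth.

Nontrivial stabilizers occur only where $s=t=0$. This locus consists of two
affine lines of fixed points and a chain of projective lines $C_1,\dots,C_N$.
The curve $C_i$ joins the origins of $Y_{i-1}$ and $Y_i$, and its coordinate
$v_{i-1}$ has weight $\sigma_i$. By the Hilbert--Mumford criterion, its other
points are stable exactly when $c$ lies between $h_{i-1}(\tau)$ and
$h_i(\tau)$. Since $Y_{i-1}\cap Y_i=\A^4\times\Gm$, they then give a point of
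type $\frac1{|\sigma_i|}(1,1,-1,-1)$. We have
\[
0=h_0<h_1<\dots<h_{N-2}=h_{N-1}=h_N+1,\qquad h_{N-3}=h_N .
\]
So the condition holds for $i=N$, where $|\sigma_N|=1$, and for exactly one
other index $i(\tau)$. As $\tau$ increases from $0$, the index $i(\tau)$ runs
through all of $N-2,N-3,\dots,1$ in this order. Now (ii) follows from the
choice of the $\sigma_i$.

For (iii), first let $(u,v)\ne0$. There $Z_0\to U$ is the product of $\Gm$
with a small resolution of the threefold node $\A^4\git\Gm$. Next let $s\ne0$
and $t\ne0$. Apart from the repetition $f_0=f_N$, at most one $f_i$ of each
weight vanishes at a given point. Hence a singular point of $U$ has local
equation $uv=zz'$, $uv=z^2$ or $uv=z^2z'$ in $\C^5$. The first case is again a
curve of nodes with a small resolution, whose conormal bundle is
$\cO(1)^{\oplus2}$ on the fibers. In the other two cases, the exceptional
locus is $E$, its ideal is $(u,v,z)$, and $\cO(-E)$ embeds the fibers as
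conics.
\end{proof}

\section{Removing divisor classes}\label{sec:remove}

The variety $Z_0$ has many divisor classes besides $L$ and $E$, and they could
provide detours around the singular models. The following result allows us to
discard them.

\begin{proposition}\label{prop:remove}
Let $X$ be a smooth projective fourfold with a very ample divisor $D$. Let
$\pi:X\to\PP^m$ be a nonconstant morphism that is finite over the complement
of a point $o$, and put $\Phi=\pi^{-1}(o)$. Then there are a smooth projective
fourfold $X'$, a divisor $D'$ on it, and a morphism $\pi'$ from $X'$ to a
projective space containing $\PP^m$, with the following properties. Put
$\Phi'=\pi'^{-1}(o)$.
\begin{enumerate}
\item There is an isomorphism between analytic neighborhoods of $\Phi$ and
$\Phi'$ that takes $\Phi$ to $\Phi'$ and $\cO(D)$ to $\cO(D')$.
\item $K_{X'}$ has positive degree on every curve that $\pi'$ contracts to a
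point other than $o$.
\item $\Pic(X')$ is generated by $A=\pi'^*\cO(1)$, by $D'$, by $K_{X'}$, and
by the prime divisors contained in $\Phi'$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: a fivefold containing $X$.}
After a linear embedding of $\PP^m$, we may assume that $m>10$. By $\pi$ and
$|D|$, embed $X$ in $\mathbf P=\PP^m\times\PP^a$, with codimension $c=m+a-4$.
We also write $A$ and $D$ for the two hyperplane classes of $\mathbf P$.
Choose $d$ such that $I_X(d-1,d-1)$ is globally generated. Then the sections
of $I_X(d,d)$ embed $\mathbf P\setminus X$. Let $Y$ be the fivefold defined by
$c-1$ general sections. The variety $Y\setminus X$ is smooth and irreducible.
By Lemma~\ref{lem:lefschetz}, its Picard group is generated by $A$ and $D$.

Pairs of distinct points of $\mathbf P\setminus X$ with the same image in
$\PP^m$ form a family of dimension $m+2a$. Each pair imposes $2(c-1)>m+2a$
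conditions on the equations of $Y$. So $Y\setminus X\to\PP^m$ is injective.
Therefore $Y\to\PP^m$ is finite over the complement of $o$.

Along $X$, the differentials of the equations are $c-1$ general sections of a
globally generated bundle of rank $c$. By \cite{Kleiman}, the locus where
their rank drops by exactly $j$ is empty or smooth of codimension $j(j+1)$.
Since $\dim X=4$, the rank drops by at most one, along a smooth and possibly
empty surface $\Theta$. Thus $Y$ is smooth outside $\Theta$. Near a point of
$\Theta$, there are analytic coordinates in which
\[
Y=\{x_1y_2=x_2y_1\}\times\C^2,\qquad X=\{x_1=x_2=0\}.
\]
Put $\widetilde Y=\Proj_Y\bigoplus_{j\ge0}\cO_Y(jX)$. Locally, this is the
small resolution
\[
\{(x_1:y_1)=(x_2:y_2)=(\lambda_1:\lambda_2)\}\subset Y\times\PP^1 .
\]
The strict transform of $X$ is $\{\lambda_1=0\}$. It is isomorphic to $X$, and
we keep the name $X$ for it. Thus $\widetilde Y$ is smooth, and $\cO(X)$ is
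very ample over $Y$. The group $\Pic(\widetilde Y)$ is generated by $A,D,X$,
and $K_{\widetilde Y}\in\Z A+\Z D$.

\smallskip
\emph{Step 2: perturbations of high order.}
Write $\pi$ also for $\widetilde Y\to\PP^m$. Put $\cN=\pi_*\cO(X)$, let
$\eta$ be its section defining $X$, and let $\fm$ be the ideal of $o$. We claim
that the following holds for large $\nu$. For every germ $g\in\fm^\nu\cN_o$,
there is an automorphism of the analytic germ of $\widetilde Y$ along
$\pi^{-1}(o)$ that fixes $\pi^{-1}(o)$ pointwise, lifts to $\cO(D)$, and takes
$X$ to $\{\eta+g=0\}$.

Consider the principal $\Gm^2$-bundle associated with $\cO(X)$ and $\cO(D)$.
Sections of $\cO(X)$ are homogeneous functions on it. Its invariant vector
fields form a locally free sheaf on $\widetilde Y$, whose direct image on
$\PP^m$ we call $\cV$. The $\cO_{\PP^m}$-linear map
\[
\cV\longrightarrow\cN,\qquad\xi\longmapsto\xi\eta
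\]
is surjective outside $o$. Indeed, $Y\to\PP^m$ is finite there, so this can be
checked analytically locally on $Y$, where $\cO(D)$ is trivial. Outside
$\Theta$ it holds because $X$ is smooth. At a point of $\Theta$, the direct
image of $\cO(X)$ is generated by $\eta=\lambda_1$ and $\lambda_2$. The group
$\mathrm{GL}_2$ acts on the local model, and its vector fields send $\lambda_1$
to both generators.

Hence $\fm^\mu\cN_o\subset\cV_o\eta$ for some $\mu$. Let $\nu\ge\mu+2$. By the
Leibniz rule, $\cV_og\subset\fm^{\mu+1}\cN_o$. Introduce a parameter $\theta$,
and extend scalars to the analytic local ring of $\PP^m\times\C$ at a point
$(o,\theta_0)$. Then
\[
\fm^\mu\cN\subset\cV(\eta+\theta g)+\fm^{\mu+1}\cN .
\]
By Nakayama's lemma, $\fm^\mu\cN\subset\cV(\eta+\theta g)$. So there is
$\xi_\theta\in\fm\cV$, holomorphic in $\theta$ near $\theta_0$, with
$\xi_\theta(\eta+\theta g)=-g$. This vector field vanishes over the compact
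set $\pi^{-1}(o)$, so its flow exists over a neighborhood of that set. The
flow identifies the functions $\eta+\theta g$ for all $\theta$ near
$\theta_0$. The claim follows from the compactness of $[0,1]$.

\smallskip
\emph{Step 3: the new fourfold.}
Put $\cN'=\cO\eta+\fm^\nu\cN$. Outside $o$, this sheaf equals $\cN$, and
$\cO(X)$ is $\pi$-very ample. So for large $j$, the sheaf $\cN'(j)$ is
globally generated and its sections embed $\widetilde Y\setminus\pi^{-1}(o)$.
Let $X'\in|X+jA|$ be defined by a general section, and let $\pi'$ and $D'$ be
the restrictions of $\pi$ and $D$. Near $\pi^{-1}(o)$, the equation of $X'$ is
a unit times $\eta+g$, with $g\in\fm^\nu\cN_o$. Step~2 gives (i). Together
with Bertini's theorem, it shows that $X'$ is smooth and irreducible.

By Lemma~\ref{lem:lefschetz}, $\Pic(X'\setminus\Phi')$ is generated by
$A,D,X$. The formula $K_{X'}=(K_{\widetilde Y}+X+jA)|_{X'}$ allows us to
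replace $X$ by $K_{X'}$, which proves (iii). A curve as in (ii) is a fiber of
$\widetilde Y\to Y$, and the same formula shows that $K_{X'}$ has degree one
on it.
\end{proof}

\section{Unavoidable singularities}\label{sec:unbounded}

\subsection{Contracting the exceptional locus to a point}
Apply Section~\ref{subsec:cone} to $Z_0\to U$. We obtain an admissible
resolution $f:X\to W$ with $K_W$ ample, an exceptional divisor $E$, and an
$f$-ample class $L$. Let $W_o\subset W$ be the set of points corresponding to
the vertex of $U$. By (B1), it is finite and nonempty. By (B3), near each of
its points, $(X\to W,L,E)$ is analytically isomorphic to $(Z_0\to U,L,E)$ near
the vertex. Let $\Phi$ be the exceptional locus of $f$ and put
$\Sigma=f(\Phi)$, both with their reduced structures. Over $W\setminus W_o$,
the description in Proposition~\ref{prop:chain}~(iii) holds for $\Phi$.

Let $H$ be very ample on $W$, and choose $d$ such that $I_\Sigma((d-1)H)$ is
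globally generated. Take a basis $\phi_1,\dots,\phi_m$ of $H^0(I_\Sigma(dH))$
and a general $\phi_0\in H^0(dH)$. The divisor of $\phi_0$ misses $W_o$. On
$X$, the base scheme of $(\phi_0:\dots:\phi_m)$ is the smooth subscheme
$\Xi=\Phi\cap\{\phi_0=0\}$. Let $\beta:X_1\to X$ be its blow-up, and let
$\pi:X_1\to\PP^m$ be the resulting morphism. The fiber of $\pi$ over
$(1:0:\dots:0)$ is the strict transform $\Phi_1\simeq\Phi$.

\begin{lemma}\label{lem:contract}
The morphism $\pi$ contracts no curve outside $\Phi_1$. The divisor $K_{X_1}$
is nef on $\Phi_1$, and it has degree zero exactly on those curves in $\Phi_1$
that are contracted by $f\beta$.
\end{lemma}
\begin{proof}
Suppose that $\pi$ contracts a curve $C$ disjoint from $\Phi_1$. The products
$\phi h$, with $\phi\in H^0(I_\Sigma((d-1)H))$ and $h\in H^0(H)$, generate
$I_\Sigma(dH)$. So one of them is nonzero on $C$ as a section of
$\pi^*\cO(1)$. The ratios $\phi h'/\phi h$ are constant on $C$, and hence
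$f\beta(C)$ is a point. Since $X_1\subset X\times\PP^m$, the image $\beta(C)$
is a curve. It lies in a fiber of $f$, and it lies in $\Xi$ because $C$ misses
$\Phi_1$. Outside $\Phi_1$, the sheaf $\beta^*(I_\Phi(dH))$ surjects onto
$\pi^*\cO(1)$. So $\pi^*\cO(1)|_C$ is a quotient of the pullback of the
conormal bundle of $\Phi$, which is ample on $\beta(C)$. This is a
contradiction.

We have $K_{X_1}=\beta^*f^*K_W+G_1+2G_2$, where $G_1$ and $G_2$ are the
exceptional divisors over $\Xi\cap E$ and over the rest of $\Xi$. On $\Phi_1$,
they restrict to these two parts of $\Xi$. Each part is the pullback of a nef
Cartier divisor on $\Sigma$: the first is cut out by $\phi_0$ on $f(E)$, and
the second is given by smooth points of the other components. Since $K_W$ is
ample, the assertion follows.
\end{proof}

\subsection{Models of Picard number four}
Choose a very ample divisor on $X_1$ of the form
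\[
D=\beta^*(bL+b'f^*H)-b''(G_1+G_2),
\]
with sufficiently divisible positive integers $b,b',b''$. Apply
Proposition~\ref{prop:remove} to $(X_1,\pi,D)$. On the resulting fourfold
$X'$, we write $L$ for $D'/b$ and $E$ for the unique prime divisor in $\Phi'$.
The morphism $\pi'$ is generically finite onto its image, and $K_{X'}$ is
$\pi'$-nef by Lemma~\ref{lem:contract} and Proposition~\ref{prop:remove}.

The relative basepoint-free theorem gives a crepant birational morphism
$f':X'\to W'$ to a normal projective fourfold with Cartier canonical divisor.
It contracts exactly the curves in $\Phi'$ that correspond to curves
contracted by $f$. In particular, $f'$ is admissible. Near the fibers that
correspond to $W_o$, the triple $(X'\to W',L,E)$ is analytically isomorphic to
$(Z_0\to U,L,E)$ near the vertex.

The group $\Pic(X')$ is generated by $A$, $K_{X'}$, $bL$ and $E$. The first two
classes are pulled back from $W'$. They are independent, because $A$ is
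nonzero but trivial on $\Phi'$, while $K_{X'}$ is not trivial there. The
classes $L$ and $E$ are independent over $W'$. Indeed, $L$ is $f'$-ample,
while $E$ is negative on the general fiber of $E$ and zero on the rulings in
Proposition~\ref{prop:chain}~(iii). So $\rho(X')=4$.

Replace neighborhoods of the fibers corresponding to $W_o$ by the matching
open subsets of $Z_\tau$. This gives a proper morphism $X'_\tau\to W'$. The
class $L-\tau E$ is ample on the new fibers by
Proposition~\ref{prop:chain}~(i). It is ample on all other fibers, since $-E$
is nef on them. Hence $X'_\tau$ is projective.

Let $M_\tau\to W_n$ be the $n$-fold associated with $X'_\tau$ as in
Section~\ref{subsec:power}, with $l=0$ and $0\le\tau\le\tau_k$. These
varieties are $\Q$-factorial and isomorphic in codimension one, and $L-\tau E$
is relatively ample on $M_\tau$. Each $M^i:=M_{\tau_i}$ is a smooth minimal
model of general type with Picard number four. By (B1) and (B3), each
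$M_{\tau_i'}$ has a point of type $\frac1r(1,1,-1,-1)\times\C^{n-4}$. The
classes $L$ and $E$ form a basis of
\[
\Lambda=\Cl(M_0)_\R/\Pic(W_n)_\R .
\]

\subsection{The order of the chambers}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Let $M^i=N_0\dashrightarrow\cdots\dashrightarrow N_s\simeq M^j$ be a chain of
projective flops, with contractions $N_a\to B_a\leftarrow N_{a+1}$. We allow
$s=0$. After reversing the chain if necessary, we may assume that $i<j$.

All contracted curves are $K$-trivial, and $K_{W_n}$ is ample. By induction,
all $N_a$ and $B_a$ therefore map to $W_n$. Let $\mathcal C_a\subset\Lambda$
be the set of nonzero classes that are nef on $N_a$ over $W_n$. It is a convex
cone with nonempty interior and with the origin removed, so it is connected.
By the negativity lemma, it does not contain $E$.

The morphism $B_a\to W_n$ still contracts $E$. So an ample class on $B_a$ is
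nonzero in $\Lambda$, and it lies in $\mathcal C_a\cap\mathcal C_{a+1}$. Hence
$\mathcal C=\bigcup_a\mathcal C_a$ is a connected subset of
$\Lambda\setminus\R_{\ge0}E$. It contains $L-\tau_iE$.

The isomorphism $N_s\simeq M^j$ induces an automorphism of the canonical model
$W_n$. It has finite order, since $W_n$ is of general type. The induced map
$\alpha$ of $\Lambda$ fixes the unique exceptional divisor $E$, and
$\alpha(L-\tau_jE)\in\mathcal C_s$. Having finite order, $\alpha$ is either
the identity or sends $L$ into $-L+\R E$. So $\mathcal C$ contains either
$L-\tau_jE$ or a class with negative $L$-coefficient.

Since $\tau_i<\tau_i'<\tau_j$, the ray through $L-\tau_i'E$ separates all such
classes from $L-\tau_iE$ in $\Lambda\setminus\R_{\ge0}E$. Thus $L-\tau_i'E$ is
relatively nef on some $N_a$. It is relatively ample on $M_{\tau_i'}$. By the
negativity lemma, its two pullbacks to a common resolution agree, so
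$N_a\dashrightarrow M_{\tau_i'}$ is a morphism. This morphism is small and its
target is $\Q$-factorial, so it is an isomorphism. Therefore $N_a$ has a point
of type $\frac1r(1,1,-1,-1)\times\C^{n-4}$.
\end{proof}

\end{document}
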